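# Every circular proof can be finitised

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every valid circular proof of μMALL, linear logic with least and greatest fixed points, can be turned into a finite proof with the usual induction and coinduction rules. Cuts, arbitrary alternation of fixed points and the full thread criterion are allowed. This settles the finitisation problem, or Brotherston–Simpson problem, for μMALL.

The translation preserves computation: the finite proofs satisfy the recursion equations of the circular proof in every categorical model. The same holds with exponentials, with oracles, and for intuitionistic logic. In particular, the circular programs of μLJ are definable by iteration and coiteration at all types. For provability, the result extends to first-order fixed point logics, with no arithmetic assumed.

## 1. Introduction

Curzi and Das [6] read a non-wellfounded derivation as an equational program. Their characterisation of FP/poly rests on a translation lemma: a safe, left-leaning circular derivation with oracles can be rewritten using a recursion scheme. They propose to continue this programme in linear logic. Behind their lemma lies a basic question of cyclic proof theory:

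> Can valid cycles always be replaced by explicit induction and coinduction, without changing the program?

### Previous results

* **Additive logic.** Santocanale [16] and Fortier and Santocanale [11] solve the equations of circular proofs in every categorical model. Their sequents have one formula on each side, and there are no multiplicatives.
* **Linear logic.** Finitary μMALL [1] embeds in circular μMALL [2, 8]. The converse was known for restricted classes of circular proofs, by work of Doumane [8] and of Nollet, Saurin and Tasson [14]. Ehrhard, Jafarrahmani and Saurin [10] show that finitisation preserves denotations for *strongly valid* proofs. The general case was open, even for provability.
* **Intuitionistic logic.** Curzi and Das [7] prove that finitary and circular μLJ represent the same first-order functions on natural numbers. Their proof passes through $\Pi^1_2\text{-}\mathsf{CA}_0$.
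* **First-order logic.** The original conjecture of Brotherston and Simpson [5] is false for a fixed stock of inductive predicates [3]. Translations are known when the target system has arithmetic [4, 17], ordinal variables [18], or explicit well-founded orders [12].
* **Classical modal logic.** Here finitisation of provability follows from Walukiewicz's completeness theorem [20].

### What is new

Theorem 1 solves the equations of *every* valid circular proof in *every* model, for classical and intuitionistic linear logic and for μLJ. Applied to the term model, it gives an effective finitisation that preserves computation at all types (Corollary 2). Theorem 3 finitises first-order proofs. It is consistent with [3], because our invariants use new fixed points.

### Method

The obstacle is that threads split, at multiplicative rules and contractions. A strongly connected part of a proof need not have any single formula on which to do induction.

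We first solve equations whose threads do not split (§3). This adapts Kozen's strengthened induction [13] and Santocanale's method [16]. We then decompose each inference into one operation for every *subset* of its conclusion, as in Maehara's interpolation method (compare [15]). Running a deterministic parity automaton on these operations gives, for each subset, an object with a single thread (§4). Finally we map the original formulas into these objects, one fixed point at a time (§5).

The pattern of this last induction comes from Walukiewicz [20]. His disjunctive normal forms rely on classical logic. Ours are built from the given proof, and need neither contraction nor lattice distributivity.

## 2. Calculi and results

### Syntax

Formulas are built from atoms, negated atoms, variables, $1,\bot,0,\top,\otimes,⅋,\oplus,\&,\mu,\nu$, and optionally $!$ and $?$. Negation is defined by De Morgan duality. Formulas in sequents are closed.

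We put all formulas on the left. Thus $\Gamma$ stands for $\Gamma\vdash$, the mirror image of the usual $\vdash\Gamma^\perp$. Exchange is implicit. The initial sequents are $A,A^\perp$ and $\bot$ and $\Gamma,0$, together with any fixed set of further sequents, called *oracles*. The rules are as follows, where $\sigma\in\{\mu,\nu\}$:

$$
\frac{\Gamma}{\Gamma,1}\qquad
\frac{\Gamma,A,B}{\Gamma,A\otimes B}\qquad
\frac{\Gamma,A\quad\Delta,B}{\Gamma,\Delta,A⅋B}\qquad
\frac{\Gamma,A\quad\Delta,A^\perp}{\Gamma,\Delta}\qquad
\frac{\Gamma,A\quad\Gamma,B}{\Gamma,A\oplus B}\qquad
\frac{\Gamma,A_i}{\Gamma,A_1\&A_2}
$$

$$
\frac{\Gamma,F(\sigma X.F)}{\Gamma,\sigma X.F}\qquad
\frac{\Gamma,A}{\Gamma,!A}\qquad
\frac{\Gamma}{\Gamma,!A}\qquad
\frac{\Gamma,!A,!A}{\Gamma,!A}\qquad
\frac{!\Gamma,A}{!\Gamma,?A}
$$

A *finitary proof* is a finite derivation in which the unfolding rule for $\mu$ is replaced by

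$$
\frac{F(B),B^\perp\qquad\Gamma,B}{\Gamma,\mu X.F}.
$$

In one-sided notation this rule covers both induction and coinduction. Unfolding is derivable from it.

Now consider a finite graph whose nodes are rule instances, with one edge for each premise, leading to a node with that conclusion. Each formula occurrence has its usual *children* (immediate ancestors) in the premises. A *thread* is an infinite sequence of successive children along a path. It is *good* if it is unfolded infinitely often, and the shortest formula that it unfolds infinitely often is a $\mu$-formula. As is standard, that formula is unique. The graph is a *circular proof* if every infinite path has a tail carrying a good thread. This is the usual criterion [2, 7].

A *logic* is given by three choices:

1. with or without exponentials;
2. classical or intuitionistic;
3. with or without weakening and contraction on all input formulas.

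In a classical logic every formula counts as an input. In an intuitionistic logic the *inputs* are the intuitionistic formulas, with $A\multimap B$ written $A^\perp⅋B$, and the *outputs* are their negations. Every sequent then has exactly one output, and $\Gamma,C^\perp$ is notation for $\Gamma\vdash C$. These choices include μMALL, μLL, their intuitionistic versions, and μLJ.

### Models

A *model* is a symmetric monoidal closed category $\mathcal C$ with finite products and coproducts. It is $*$-autonomous for a classical logic, has a linear exponential comonad if there are exponentials, and has cartesian tensor if there are structural rules.

A functor is *definable* if it is denoted by a formula with objects as constants. We require, by recursion on formulas, that definable functors have initial algebras and final coalgebras (compare [9]). We write $\mathrm{in}$ and $\mathrm{out}$ for their mutually inverse structure maps. No completeness or continuity is assumed. Oracles denote arbitrary morphisms.

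In the intuitionistic case there are two *sorts* of objects. Inputs lie in $\mathcal C$ and outputs in $\mathcal C^{\mathrm{op}}$. The operation $(-)^\perp$ switches the sort, $\bot=1^\perp$, and $A\otimes B^\perp:=(A\multimap B)^\perp$. A tensor product always has at most one output factor. In both the classical and the intuitionistic case we have natural transpositions

$$
\mathrm{Hom}(A\otimes B,C)\cong\mathrm{Hom}(A\otimes C^\perp,B^\perp)\cong\mathrm{Hom}\big(A,(B\otimes C^\perp)^\perp\big).\tag{1}
$$

A proof of $\Gamma$ denotes a morphism $\bigotimes\Gamma\to\bot$, and each rule denotes an operation on such morphisms. We suppress canonical isomorphisms.

### Results

**Theorem 1.** *Fix a logic, a model and a circular proof. Let node $v$ have conclusion $\Gamma_v$ and rule $\mathsf r_v$. There are morphisms $t_v:\bigotimes\Gamma_v\to\bot$ such that, at every node $v$ with premises $w_1,\dots,w_k$,*

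$$
t_v=\mathsf r_v(t_{w_1},\dots,t_{w_k}).\tag{2}
$$

Let $\equiv$ be the least congruence on finitary proofs that makes them a model. It is generated by the usual equations of the logic, together with the computation and uniqueness laws for iteration and coiteration.

**Corollary 2.**

1. *From a circular proof one can compute finitary proofs $t_v$ of its sequents that satisfy (2) up to $\equiv$. In particular, the circular and finitary systems prove the same sequents.*
2. *Suppose the circular proof, placed in a finitary context, reduces in finitely many cut reductions to a finite value. Then its translation, placed in that context, is $\equiv$ to that value.*
3. *For μMALL and μLL, the translation preserves the relational denotation.*

*Proof.* (1) Apply Theorem 1 to the term model. Since $\equiv$ is recursively enumerable, a solution can be found effectively. For provability alone, the Lindenbaum preorder suffices. The embedding of finitary proofs into circular ones is standard [7, 8].

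(2) A finite reduction uses finitely many unfoldings (2) and finitely many equations valid in every model.

(3) Relations form a model in which the points of formulas are finite trees [9]. The denotation of the circular proof is the least solution of (2), so it suffices to show that the solution is unique.

Let $t,t'$ be solutions. A point of $t_v\setminus t'_v$ is produced from points of the premises, one of which lies in some $t_w\setminus t'_w$. Iterating gives an infinite path with a point for each occurrence. Along a thread, the number of fixed point constructors in these points never increases, and it drops at each unfolding. This contradicts validity. ∎

**Theorem 3.** *In the first-order version of each logic, with equality, as defined in §7, every sequent with a circular proof has a finitary proof.*

A reader interested only in provability may take $\mathcal C$ to be a preorder. All equations between morphisms below then hold automatically.

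## 3. Equations whose threads do not split

### Systems of fixed points

A *system* is a list of equations $x_j=_{\sigma_j}F_j(x_1,\dots,x_n)$, with $\sigma_j\in\{\mu,\nu\}$ and $F_j$ definable. Earlier variables are called *outer*. We solve a system from the inside out. Let $\mathrm{ext}_n$ be the identity, and put

$$
\mathrm{ext}_{j-1}(\vec y)=\mathrm{ext}_j\big(\vec y,\ \sigma_jz.\,F_j(\mathrm{ext}_j(\vec y,z))\big).
$$

Thus $\mathrm{ext}_j$ functorially extends a $j$-tuple to an $n$-tuple. The tuple of *values* is $|\vec x|=\mathrm{ext}_0$. It comes with isomorphisms $\mathrm{out}:|x_j|\to F_j(|\vec x|)$.

To *freeze* $x=x_j$ at an object $Z$, replace the first $j$ right-hand sides by the constants $|x_1|,\dots,|x_{j-1}|,Z$. The frozen system has values

$$
\vec y(Z)=\mathrm{ext}_j(|x_1|,\dots,|x_{j-1}|,Z).
$$

Put $\Psi Z=F_j(\vec y(Z))$. We use two facts.

**(F1)** The tuple $\vec y(Z)$ is functorial in $Z$, and $\vec y(|x|)=|\vec x|$. The maps $\mathrm{out}$ of the variables after $x$ are natural in $Z$.

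**(F2)** If $x$ is a $\mu$-variable, every $\alpha:\Psi Z\to Z$ has a unique $\varphi:|x|\to Z$ with $\varphi=\alpha\circ\Psi\varphi\circ\mathrm{out}$. If moreover $\pi_0:Z\to|x|$ satisfies $\pi_0\alpha=\mathrm{in}\circ\Psi\pi_0$, then $\pi_0\varphi=\mathrm{id}$.

The first holds by construction, and the second by initiality. Both also hold for the *opposite* of a system, obtained by reversing arrows and exchanging $\mu$ with $\nu$. In the rest of this section, systems include their opposites.

### Equation graphs

An *equation graph* is a finite graph with a set $H_u$ and a function $\Phi_u:\prod_{e:u\to w}H_w\to H_u$ at each node. A *solution* is a family satisfying $s_u=\Phi_u((s_w)_e)$. Leaves therefore have prescribed values.

A *map* of equation graphs is a graph homomorphism that is bijective on the edges out of each node and preserves the sets and functions. A *cover* is a surjective map.

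A *token structure* on an equation graph consists of the following.

* **(T1)** Each node $u$ has a finite set of *tokens*. Each token $i$ is labelled by a variable of some system, whose value we write $|i|$. Each edge $e:u\to w$ has a partial injection $i\mapsto ei$ from the tokens of $u$ to those of $w$, preserving the system. Tokens outside its image are *new*.
* **(T2)** $H_u=\mathbf H_u((|i|)_i)$, for a set-valued functor $\mathbf H_u$ that is contravariant and representable in each argument separately.
* **(T3)** At a non-leaf $u$, the equation of each token $i$ has right-hand side $F_i((ei)_e)$, a functor applied to the labels of its successors. There is an operation
$$
\hat\Phi_u:\prod_{e:u\to w}\mathbf H_w\big((Y_{e,i})_{i\in\mathrm{dom}\,e},\ \text{values of new tokens}\big)\longrightarrow\mathbf H_u\big((F_i((Y_{e,i})_e))_i\big),
$$
natural in all the $Y_{e,i}$. The function $\Phi_u$ is its instance at $Y_{e,i}=|ei|$, followed by $\mathbf H_u(\mathrm{out})$.
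* **(T4)** Every infinite path has a *good lineage*: a sequence of successive tokens along a tail, whose outermost infinitely recurring label is a $\mu$-variable.

Token structures pull back along maps. So the hypothesis of the next lemma passes from an equation graph to any graph that maps to it.

**Lemma 4.** *An equation graph that has a cover with a token structure has exactly one solution.*

*Proof.* **The ordered case.** Suppose that the graph itself has a token structure, that the tokens at each node are linearly ordered, and that each edge is order-preserving with image an initial segment. We use induction on the number of non-leaves.

Choose a strongly connected component $K$ of non-leaves such that all edges leaving $K$ end in leaves. It suffices to solve the equations at $K$ uniquely, since its nodes can then be made leaves. This is trivial if $K$ has no internal edge.

Otherwise, take a path using every edge inside $K$ infinitely often, and a good lineage on it. The position of the lineage in the order never increases, so it is eventually a constant $\ell$. Hence every edge inside $K$ maps the $\ell$-th token to the $\ell$-th token. Moreover, the outermost label $x$ of an $\ell$-th token in $K$ is a $\mu$-variable.

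Let $K_0$ be the set of nodes of $K$ whose $\ell$-th token is labelled $x$. For $u\in K_0$, let $E_u$ represent $\mathbf H_u$ in its $\ell$-th argument, with the other arguments fixed at their values. Put

$$
Z=|x|\times\prod_{u\in K_0}E_u,
$$

with projections $\pi_0$ and $\pi_u$. Form a new equation graph on $K$ as follows.

* Give each edge leaving $K$ its own leaf.
* Move the $\ell$-th tokens in $K$, and their successors in these leaves, to the system with $x$ frozen at $Z$. Transport the values of these leaves along $\vec y(\pi_0)$, using the contravariance of $\mathbf H$.
* Make each $u\in K_0$ a leaf with value $\pi_u$. Keep $\hat\Phi_u$ at the other nodes.

This graph has an ordered token structure and fewer non-leaves, so it has a solution $t$. For $u\in K_0$, apply $\hat\Phi_u$ to the values of $t$ at the former successors of $u$. This gives a morphism $\alpha_u:\Psi Z\to E_u$. Put

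$$
\alpha=\langle\mathrm{in}\circ\Psi\pi_0,(\alpha_u)_u\rangle:\Psi Z\to Z.
$$

Now let $g=(g_u:|x|\to E_u)_u$ be any choice of values at $K_0$ in the original graph, and put $\varphi_g=\langle\mathrm{id},g\rangle$. By induction, the original equations at $K\setminus K_0$ have exactly one solution $s^g$ extending $g$.

By (F1) and the naturality of $\hat\Phi$, this solution is the transport of $t$ along $\vec y(\varphi_g)$. The transport restores the old leaf values because $\pi_0\varphi_g=\mathrm{id}$. By naturality again, $s^g$ satisfies the equation at $u\in K_0$ exactly when

$$
g_u=\alpha_u\circ\Psi\varphi_g\circ\mathrm{out}.
$$

So the solutions at $K$ correspond to the solutions of $\varphi=\alpha\circ\Psi\varphi\circ\mathrm{out}$ with $\pi_0\varphi=\mathrm{id}$. By (F2) there is exactly one.

**The general case.** Let $G$ have a cover with a token structure. Pass to a further cover $G'$ whose nodes also carry a linear order of their tokens. Along an edge, surviving tokens keep their order, and new tokens are appended in a fixed order.

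Then $G'$ has a unique solution, so $G$ has at most one. The fibre product $G'\times_GG'$ is ordered through its first projection. Hence the two pullbacks of the solution of $G'$ agree. That solution is therefore constant on fibres, and descends to $G$. ∎

## 4. Frames and a universal machine

A *skeleton* is a finite graph with a finite set $O_v$ of *occurrences* at each node, at most one of which is an output. Put $O=\bigsqcup_vO_v$. For an edge $e:v\to w$, each $a\in O_v$ has a set $ea\subseteq O_w$ of children, and these sets are pairwise disjoint.

Some occurrences are marked as *unfolding* a variable of a given system. A thread is *good* if it unfolds infinitely often and the outermost variable that it unfolds infinitely often is a $\mu$-variable.

A *support* is a subset $S\subseteq O_v$, tagged with its node. It has output sort exactly when it contains an output. Write $eS=\bigcup_{a\in S}ea$, and write $a$ for $\{a\}$.

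A *frame* assigns to each support $S\subseteq O_v$ a definable functor $M_S$. It has one argument, of the sort of $eS$, for each edge $e$ out of $v$, and its value has the sort of $S$. A frame also has maps

$$
\lambda:M_S(Y_e)_e\otimes M_{S'}(Y'_e)_e\to M_{S\cup S'}(Y_e\otimes Y'_e)_e,
\qquad
\lambda_0:1\to M_\varnothing(1)_e,
$$

for disjoint $S,S'\subseteq O_v$. These are natural, and satisfy the associativity, symmetry and unit laws of a lax symmetric monoidal functor. Fix a skeleton and a frame.

### Machines

A *machine* has finitely many states $u$. Each has a support $S(u)$, successors $eu$ with supports $eS(u)$, an object $A_u$ of the sort of $S(u)$, and a structure map

$$
\beta_u:A_u\to M_{S(u)}(A_{eu})_e.
$$

States with empty support must have object $1$ and structure map $\lambda_0$.

A *homomorphism* consists of a map $f$ on states, preserving supports and successors, and morphisms $h_u:A_u\to A'_{fu}$ with

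$$
\beta'_{fu}\circ h_u=M(h_{eu})_e\circ\beta_u.
$$

At empty supports we require $h_u=\mathrm{id}$. A homomorphism is a *renaming* if every $h_u$ is an identity. A *cover* is a surjective renaming.

The *tensor* of two machines has as states the pairs with disjoint supports at the same node. Its objects are tensor products, and its structure maps are obtained using $\lambda$.

A machine is *thin* if, up to isomorphism, it has tokens as in (T1), with none at empty supports, and the following three conditions hold.

1. $A_u=C_u\otimes\bigotimes_i|i|$ for some object $C_u$, and the equation of each token $i$ has the form $F_i((ei)_e)$.
2. The map $\beta_u$ applies $\mathrm{out}$ to every token, and then an instance of a transformation
$$
\tau_u:C_u\otimes\bigotimes_iF_i((Y_{e,i})_e)\to M_{S(u)}\Big(N_e\otimes\bigotimes_{i\in\mathrm{dom}\,e}Y_{e,i}\Big)_e
$$
that is natural in the $Y_{e,i}$. Here $N_e$ is the tensor of $C_{eu}$ and the values of the new tokens.
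3. Every path from $u$ that carries a good thread starting in $S(u)$ has a good lineage.

A machine is *tame* if it has a thin cover. Tensors of tame machines are tame: take disjoint unions of tokens. A machine with a renaming into a tame machine is tame: pull back the cover.

**Lemma 5.** *There is a tame machine $D$, with one state for each support, to which every tame machine has exactly one homomorphism. Its structure maps $d_S:D_S\to M_S(D_{eS})_e$ are invertible for $S\neq\varnothing$.*

*Proof.* Let $L(S)$ be the set of infinite paths from the node of $S$ that carry no good thread starting in $S$. Its complement is recognised by a parity automaton that guesses a thread. By the determinisation theorem for $\omega$-automata [19], $L(S)$ is recognised by a deterministic parity automaton reading edges.

Let the automaton states also record the current support. Take the disjoint union over all $S$, and keep the reachable states. We have $e\gamma\in L(S)$ exactly when $\gamma\in L(eS)$. So a path from any state $r$ is accepted exactly when it lies in $L(S(r))$.

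Use the states with non-empty support as the variables of a system. Order them by priority, with dominant priorities outermost. Give accepting priorities the sign $\nu$ and the others the sign $\mu$. The equations are

$$
r=M_{S(r)}(er)_e,
$$

where a state with empty support stands for $1$. The values $|r|$, with the maps $\mathrm{out}$, form a thin machine $R$ with one token at each state of non-empty support.

Given a tame machine, consider unknowns $h_{u,r}:A_u\to|r|$ for $S(u)=S(r)$, and the equations

$$
h_{u,r}=\mathrm{in}\circ M(h_{eu,er})_e\circ\beta_u.\tag{3}
$$

Pairs with empty support are leaves, with value the identity.

Pass to a thin cover. To the tokens of $u$ add one more, labelled by $r$ in the *opposite* system. Take

$$
\mathbf H=\mathrm{Hom}\Big(C_u\otimes\bigotimes_iY_i,\ Y_0\Big),\qquad\hat\Phi((f_e)_e)=M(f_e)_e\circ\tau_u.
$$

Representability in the $Y_i$ follows from (1), and in $Y_0$ it is immediate. If an infinite path lies in $L(S(u))$, the added token gives a good lineage. Otherwise thinness gives one. So this is a token structure, and (3) has a unique solution by Lemma 4.

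Apply this to the machine $R$ itself. Uniqueness on the diagonal gives $h_{r,r}=\mathrm{id}$. Uniqueness on the graph of triples gives $h_{r',r''}h_{r,r'}=h_{r,r''}$. Hence the objects $|r|$ with a given support $S$ are coherently isomorphic, compatibly with the structure maps. Identify them, and call the result $D_S$.

Now $R$ is a thin cover of $D$. The equations for a homomorphism from a tame machine to $D$ are covered by (3), so Lemma 4 finishes the proof. ∎

Let $m:D_S\otimes D_{S'}\to D_{S\cup S'}$ be the unique homomorphism $D\otimes D\to D$. By uniqueness it is associative, commutative and unital. We also write $m$ for its iterates.

### Processes

A *process* has finitely many *agents* $p$, each with a non-empty support $S(p)$ and an object $B_p$. For each edge $e$ there is a set $ep$ of agents whose supports partition $eS(p)$. There are structure maps

$$
\beta_p:B_p\to M_{S(p)}(B_{ep})_e,\qquad\text{where }B_\kappa:=\bigotimes_{p\in\kappa}B_p.
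$$

Thus agents may split. A *configuration* $\kappa$ is a set of agents with disjoint supports at one node. There are finitely many configurations, and they form a machine by means of $\lambda$.

For a family $h_p:B_p\to D_{S(p)}$, write $h_\kappa=m\circ\bigotimes_{p\in\kappa}h_p$. The family is a *realisation* if, for every agent $p$,

$$
d_{S(p)}\circ h_p=M(h_{ep})_e\circ\beta_p.\tag{4}
$$

In that case $(h_\kappa)$ is a homomorphism from the configuration machine to $D$, because $\lambda$ is natural and $m$ is a homomorphism.

Conversely, suppose the configuration machine is tame. Its unique homomorphism $k$ to $D$ satisfies

$$
k_{\kappa\cup\kappa'}=m\circ(k_\kappa\otimes k_{\kappa'}),\tag{5}
$$

since both sides are homomorphisms from its tensor square.

## 5. Realising formulas

A *coalgebra* is a process whose agents are the occurrences themselves. It consists of objects $A_a$ and maps $c_a:A_a\to M_a(A_{ea})_e$.

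Let $T\subseteq O$ and $\Omega=O\setminus T$. Suppose we have objects $A_a$ for all $a\in O$, and maps $c_b$ for $b\in\Omega$. Their *restriction to $\Omega$* treats the objects in $T$ as constants. Its skeleton has occurrences $\Omega$ and children $eb\setminus T$. Its frame is

$$
M'_S(Y_e)_e=M_S(A_{eS\cap T}\otimes Y_e)_e,
$$

with the maps induced by $\lambda$. The $c_b$ form a coalgebra over this frame. Write $D',d',m'$ for its universal machine and the associated maps.

**Lemma 6.** *Suppose the restriction to $\Omega$ has a realisation $h'$.*

* *(ν) Suppose maps $c_a$ are also given for $a\in T$, and no good thread meets $T$ infinitely often. Then the whole coalgebra has a realisation.*
* *(μ) Any maps $g_a:A_a\to D_a$, for $a\in T$, extend to a family $(g_a)_{a\in O}$ that satisfies (4) at every $b\in\Omega$.*

*Proof.* We define a process over $M$ with the following agents:

* each $a\in T$, with object $A_a$;
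* an agent $[S]$ with object $D'_S$, for each non-empty support $S\subseteq\Omega$;
* in case (μ) only, an agent $\overline S$ with object $D_S$, for each non-empty support $S$.

Agents with empty support are always omitted. For a support $S$, define

$$
\langle S\rangle=(S\cap T)\cup\{[S\setminus T]\},\qquad
j_S=\mathrm{id}\otimes h'_{S\setminus T}:A_S\to B_{\langle S\rangle}.
$$

The successors and structure maps are:

| Agent | Successors along $e$ | Structure map |
|---|---|---|
| $[S]$ | $\langle eS\rangle$ | $d'_S$ |
| $\overline S$ | $\overline{eS}$ | $d_S$ |
| $a\in T$, case (ν) | $\langle ea\rangle$ | $M(j_{ea})_e\circ c_a$ |
| $a\in T$, case (μ) | $\overline{ea}$ | $d_a\circ g_a$ |

**The configuration machine is tame.** Cover it by attaching to each $[S]$ and each $\overline S$ an automaton state from the construction of $D'$ or $D$, respectively. A newly created agent receives a fixed state with the right support. These states are the tokens. The object $C_u$ is the tensor of the objects of the agents in $T$, and $\tau_u$ is given by their structure maps and $\lambda$.

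It remains to check condition 3. Take a good thread starting in the support of a configuration.

In case (ν), the thread eventually stays in $\Omega$. From then on it lies in the supports of one lineage of agents $[S]$. The automaton of that lineage rejects, so the lineage is good.

In case (μ), suppose the thread starts in the support of some $\overline S$, or meets $T$. Then it eventually lies in one lineage of agents $\overline S$, and that lineage is good. Otherwise it stays in $\Omega$, within one lineage of agents $[S]$, which is again good.

**Compatibility with $m'$.** Let $k$ be the unique homomorphism from the configuration machine to $D$. We claim that

$$
k_{[S_1\cup S_2]}\circ m'=m\circ(k_{[S_1]}\otimes k_{[S_2]}).\tag{6}
$$

Consider the machine of configurations with two distinguished lineages $[S_1]$ and $[S_2]$, either of which may have died out. Forgetting the distinction is a renaming, so this machine is tame.

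Merging the two distinguished agents by $\mathrm{id}\otimes m'$ is another homomorphism to the configuration machine, because $m'$ is a homomorphism over $M'$. By Lemma 5, forgetting and merging have the same composite with $k$. Together with (5), this proves (6).

**Conclusion.** Put $h_a=k_{\langle a\rangle}\circ j_a$ for all $a\in O$. By (5) and (6), $h_S=k_{\langle S\rangle}\circ j_S$ for every support $S$. The equation

$$
\beta_{\langle a\rangle}\circ j_a=M(j_{ea})_e\circ c_a
$$

holds for $a\in\Omega$ because $h'$ is a realisation. In case (ν) it holds for $a\in T$ by definition. Wherever it holds,

$$
d_ah_a=M(k_{\langle ea\rangle})_e\circ\beta_{\langle a\rangle}\circ j_a=M(h_{ea})_e\circ c_a,
$$

which is (4).

Finally, in case (μ), $k$ is the identity on the agents $\overline S$, by uniqueness of homomorphisms $D\to D$. So $d_ah_a=d_ag_a$ for $a\in T$, and hence $h_a=g_a$. ∎

A coalgebra is *presented* by the system $\vec x$ of its skeleton if it has the following data.

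1. There are definable functors $\hat A_a$ with $A_a=\hat A_a(|\vec x|)$.
2. If $a$ unfolds $x_j$, then $\hat A_a(\vec y)=U_a(y_j)$ for a functor $U_a$ with a right adjoint $W_a$, and we put $\hat A_a^+=U_aF_j$. Otherwise we put $\hat A_a^+=\hat A_a$. In propositional logic $U_a$ is the identity.
3. For each tuple of morphisms $\vec f:\vec y\to|\vec x|$ there is a map
$$
c_a[\vec f]:\hat A_a^+(\vec y)\to M_a(\hat A_{ea}(\vec y))_e.
$$
These are natural over $|\vec x|$, meaning that
$$
c_a[\vec f]\circ\hat A_a^+(\vec g)=M(\hat A_{ea}(\vec g))_e\circ c_a[\vec f\vec g].
$$
4. If $a$ unfolds a variable, $c_a=c_a[\mathrm{id}]\circ U_a(\mathrm{out})$. Otherwise $c_a=c_a[\mathrm{id}]$.

If the functors $\hat A_a$ are given on $O$ and the remaining data are given on $\Omega$, then the restriction to $\Omega$ is presented. Its maps are

$$
c'_b[\vec f]=M\big(\hat A_{eb\cap T}(\vec f)\otimes\mathrm{id}\big)_e\circ c_b[\vec f].
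$$

**Lemma 7.** *Every presented coalgebra has a realisation.*

*Proof.* We use induction on the number of occurrences, for all skeletons, frames and systems at once. The case $O=\varnothing$ is trivial. If no occurrence unfolds a variable, apply Lemma 6(ν) with $T=O$.

Otherwise, let $x$ be the outermost variable that is unfolded, and let $T$ be the set of occurrences that unfold it.

**If $x$ is a $\nu$-variable,** no good thread meets $T$ infinitely often. The induction hypothesis and Lemma 6(ν) give the result.

**If $x$ is a $\mu$-variable,** put

$$
Z=|x|\times\prod_{a\in T}W_a(D_a),\qquad\vec q=\vec y(\pi_0):\vec y(Z)\to|\vec x|.
$$

Freeze $x$ at $Z$. Put $A^Z_a=\hat A_a(\vec y(Z))$ for all $a$, and $c_b^Z[\vec f]=c_b[\vec q\vec f]$ for $b\in\Omega$. All variables unfolded in $\Omega$ come after $x$, so they keep their equations. These data therefore define maps $c^Z_b$, and the restriction to $\Omega$ is presented by the frozen system. By induction it has a realisation.

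For $a\in T$, let $g_a:A_a^Z=U_aZ\to D_a$ be the transpose of the projection. By Lemma 6(μ), these maps extend to a family $g_a:A^Z_a\to D_a$ that satisfies (4) on $\Omega$ with respect to $c^Z$. Define $\alpha:\Psi Z\to Z$ by

$$
\pi_0\alpha=\mathrm{in}\circ\Psi\pi_0,\qquad
g_a\circ U_a\alpha=d_a^{-1}\circ M(g_{ea})_e\circ c_a[\vec q]\quad(a\in T).
$$

Let $\varphi:|x|\to Z$ be given by (F2). Then $\vec q\circ\vec y(\varphi)=\mathrm{id}$. Put

$$
f_a=\hat A_a(\vec y(\varphi)):A_a\to A^Z_a,\qquad h_a=g_af_a,
$$

and write $f_S=\bigotimes_{a\in S}f_a$. We check (4) for $h$.

For $b\in\Omega$, naturality and (F1) give $c_b^Zf_b=M(f_{eb})_e\circ c_b$. So (4) for $h_b$ follows from (4) for $g_b$.

For $a\in T$ we have $f_a=U_a\varphi$, and therefore

$$
\begin{aligned}
d_ah_a&=d_a\circ g_a\circ U_a(\alpha\circ\Psi\varphi\circ\mathrm{out})\\
&=M(g_{ea})_e\circ c_a[\vec q]\circ\hat A_a^+(\vec y(\varphi))\circ U_a(\mathrm{out})\\
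&=M(g_{ea}f_{ea})_e\circ c_a[\mathrm{id}]\circ U_a(\mathrm{out})\\
&=M(h_{ea})_e\circ c_a.
\end{aligned}
$$

Thus $h$ is a realisation. ∎

## 6. Proof of Theorem 1

### The skeleton

Use the graph of the circular proof. Let $O_v$ consist of the formula occurrences of $\Gamma_v$ and a dummy input $*_v$ with formula $1$. Let $A_a$ be the object denoted by the formula at $a$.

Along $e:v\to w$, the children of $*_v$ are $*_w$ and, if $v$ is a cut, the cut formula of that premise. At a cut we call the dummy *principal*. Thus every non-leaf has exactly one principal occurrence, and $eO_v=O_w$.

### The frame

To each non-leaf attach the lax symmetric monoidal functor $P$ in the table below, and its dual $Q(Y_e)_e=(P(Y_e^\perp)_e)^\perp$. Put $M_S=Q$ if $S$ contains the principal occurrence, and $M_S=P$ otherwise.

| Rule | $P$ | $Q$ | $c_a$ for a side formula | $c_a$ for the principal occurrence |
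|---|---|---|---|---|
| $\oplus$ | $Y_1\&Y_2$ | $Y_1\oplus Y_2$ | diagonal | identity |
| $⅋$ | $Y_1\otimes Y_2$ | $Y_1⅋Y_2$ | unit isomorphism | identity |
| cut | $Y_1\otimes Y_2$ | $Y_1⅋Y_2$ | unit isomorphism | canonical map $1\to A⅋A^\perp$ |
| promotion | $!Y$ | $?Y$ | digging | identity |
| other unary rules | $Y$ | $Y$ | identity | identity, projection, dereliction, weakening, contraction or $\mathrm{out}$ |

For a non-principal dummy, $c_a$ is the unit $1\to P(1)_e$.

For two supports that omit the principal occurrence, $\lambda$ is the lax structure of $P$. Otherwise we need a map $P(Z_e)_e\otimes Q(Y_e)_e\to Q(Z_e\otimes Y_e)_e$. Take the transpose of

$$
P(Z_e)_e\otimes P\big((Z_e\otimes Y_e)^\perp\big)_e\to P\big(Z_e\otimes(Z_e\otimes Y_e)^\perp\big)_e\to P(Y_e^\perp)_e,
$$

where the last map comes from transposing identities. Define $\lambda$ for the opposite order by symmetry. Among disjoint supports, at most one contains the principal occurrence. So the frame laws are the laws of $P$ and their transposes.

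Let $\varepsilon_v:Q(\bot)_e\to\bot$ be the dual of $1\to P(1)_e$. Let $c_{O_v}$ be the structure map of the configuration $O_v$. Then, for any morphisms $s_e$ interpreting the premises,

$$
\mathsf r_v((s_e)_e)=\varepsilon_v\circ M_{O_v}(s_e)_e\circ c_{O_v}.\tag{7}
$$

To see this, let $A$ be the principal object and $B_e$ the tensor of its children along $e$. Let $\Gamma$ and $\Gamma_e$ be the tensors of the other occurrences in the conclusion and the premises. Transpose $s_e$ to $\tilde s_e:\Gamma_e\to B_e^\perp$. By naturality and the unit law for $P$, the right side of (7) transposes to

$$
\Gamma\to P(\Gamma_e)_e\xrightarrow{\ P(\tilde s_e)_e\ }P(B_e^\perp)_e\to A^\perp.
$$

In each row of the table, this is the standard interpretation of the rule.

At a leaf, including an oracle, let $M_S$ be the constant $A_S$, with $\lambda$ and $c_a$ identities. Let $\varepsilon_v$ be the morphism denoted by the leaf. Then (7) holds there too.

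### The presentation

List the formulas unfolded in the proof as $\theta_1,\dots,\theta_n$, in order of non-decreasing length. For a formula $B$, let $B^{(j)}$ be obtained by replacing the maximal occurrences of $\theta_1,\dots,\theta_j$ by $x_1,\dots,x_j$. For $\theta_j=\sigma X.G$, take the equation

$$
x_j=_\sigma(G[\theta_j/X])^{(n)}.
$$

We claim that $B^{(n)}\circ\mathrm{ext}_j=B^{(j)}$ for all $B$, by downward induction on $j$. The case $j=n$ is trivial.

Assume the claim for $j$. By the ordering, no $\theta_i$ with $i\le j$ properly contains $\theta_j$. Hence

$$
(G[\theta_j/X])^{(j)}=G^{(j-1)}[x_j/X].
$$

The fixed point taken at step $j$ is therefore $\sigma X.G^{(j-1)}=\theta_j^{(j-1)}$. Substituting it for $x_j$ in $B^{(j)}$ gives $B^{(j-1)}$, which proves the claim. In particular, $B^{(n)}(|\vec x|)=B$.

Mark the principal occurrence of each unfolding of $\theta_j$ as unfolding $x_j$. The good threads of the skeleton are then those of the proof, possibly preceded by dummies.

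For a formula occurrence $a$ with formula $B$, put $\hat A_a=B^{(n)}$. Define $c_a[\vec f]$ as follows.

* At an unfolding occurrence, take the identity.
* At a leaf, take $\hat A_a(\vec f)$.
* Elsewhere, take the map in the table, which is natural in the constituent formulas.

Formula occurrences have no dummy children. So these data present the restriction of the coalgebra to the formula occurrences, and Lemma 7 realises it.

A thread that meets dummies infinitely often consists only of dummies, so it is not good. Lemma 6(ν) now gives a realisation $h$ of the whole coalgebra.

### Solving the equations

Consider unknowns $s_v:D_{O_v}\to\bot$ and the equations

$$
s_v=\varepsilon_v\circ M_{O_v}(s_w)_{e:v\to w}\circ d_{O_v}.
$$

Cover this equation graph by the automaton states $r$ with $S(r)=O_v$. Give each the single token $r$, and take $\mathbf H=\mathrm{Hom}(-,\bot)$.

By validity, every infinite path from $v$ has a good thread on a tail. Since $eO_v=O_w$, that thread extends back to $O_v$. Hence $L(O_v)=\varnothing$. The automaton rejects every infinite path, so (T4) holds. Lemma 4 gives a solution $s$.

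Put $t_v=s_v\circ h_{O_v}$. Since $h$ induces a homomorphism of machines,

$$
t_v=\varepsilon_v\circ M(s_w)_e\circ d_{O_v}\circ h_{O_v}
=\varepsilon_v\circ M(t_w)_e\circ c_{O_v}.
$$

By (7), this is equation (2). ∎

## 7. First-order logic

Add terms, quantifiers, equations $t=u$ with negations $t\ne u$, and fixed point formulas $(\sigma X\vec z.F)\vec t$ of every arity. The operator $\sigma X\vec z.F$ has no free individual variables: parameters are passed as arguments. Induction allows any predicate as invariant. Goodness of a thread refers to the shortest operator unfolded infinitely often.

Add the initial sequents $t\ne t$ and the rules

$$
\frac{\Gamma,A[t/z]}{\Gamma,\forall zA}\qquad
\frac{\Gamma,A}{\Gamma,\exists zA}\qquad
\frac{\Gamma}{\Gamma\rho}\qquad
\frac{\Gamma\rho}{\Gamma,t=u}.
$$

In the second rule $z$ is not free in $\Gamma$. In the third, $\rho$ is any substitution. In the fourth, $\rho$ is an idempotent most general unifier of $t$ and $u$.

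Either of two conventions may be used. Restricting the fourth rule to the case where $t$ is a variable not occurring in $u$ gives ordinary Leibniz equality. Allowing all unifiable pairs, with initial sequents for the non-unifiable ones, gives the free equality of [1].

*Proof of Theorem 3.* Let $V$ be a finite set containing all variables in the sequents and substitutions of the circular proof. Let $\mathcal C$ be the preorder of formulas with free variables in $V$, ordered by finitary provability. Its elements are predicates of arity $|V|$, so definable monotone maps have least and greatest fixed points.

Let the $\theta_j$ be the unfolded operators. Let $x_j$ range over the analogous preorder of predicates with the arity and sort of $\theta_j$. Sections 3–5 apply unchanged, since they never require different variables of a system to range over the same category. We extend §6 as follows.

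**Quantifiers.** The $\forall$ rule is an ordinary unary rule, with instantiation as its principal map. For the $\exists$ rule take $P(Y)=\forall z\,Y$, so that $Q(Y)=\exists z\,Y$. A side formula $A$ entails $\forall z\,A$. This remains true when closed predicates are substituted for its operators.

**Substitution.** Take $P(Y)=Q(Y)=Y\rho$, with the dummy principal.

**Equality.** Take $P(Y)=(t\ne u)⅋Y$, so that $Q(Y)=(t=u)\otimes Y$. The equality rule shows that $t=u$ entails both $1$ and $(t=u)\otimes(t=u)$. Hence $P$ is lax monoidal. By idempotence of $\rho$, the same rule shows that every formula $A$ entails $P(A\rho)$. The principal formula entails $Q(1)$.

**Unfolding.** For an occurrence unfolding $\theta_j\vec t$, take $U_a(Y)=Y\vec t$. With $\vec z$ disjoint from $V$, the quantifier, substitution and equality rules show that $U_a$ has the right adjoint

$$
W_a(B)=\lambda\vec z.\ \forall V\,(z_1\ne t_1\ ⅋\ \cdots\ ⅋\ z_k\ne t_k\ ⅋\ B).
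$$

All coherence and naturality equations hold because we are working in preorders. The argument of §6 therefore yields $\bigotimes\Gamma_v\le\bot$ in $\mathcal C$. That is, $\Gamma_v$ has a finitary proof. ∎

## 8. Scope

Theorem 1 asserts that solutions exist. We prove uniqueness for non-splitting equations and in the relational model, but do not claim it in every model. The invariants may have more fixed point alternations than the original formulas, and we give no useful bound on their size. The translation is not claimed to preserve resource disciplines such as the safety condition of [6].

## References

1. D. Baelde. Least and greatest fixed points in linear logic. *ACM TOCL* 13(1), 2012.
2. D. Baelde, A. Doumane, A. Saurin. Infinitary proof theory: the multiplicative additive case. CSL 2016.
3. S. Berardi, M. Tatsuta. Classical system of Martin-Löf's inductive definitions is not equivalent to cyclic proofs. *LMCS* 15(3), 2019.
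4. S. Berardi, M. Tatsuta. Equivalence of inductive definitions and cyclic proofs under arithmetic. LICS 2017.
5. J. Brotherston, A. Simpson. Sequent calculi for induction and infinite descent. *J. Logic Comput.* 21(6), 2011.
6. G. Curzi, A. Das. Non-uniform complexity via non-wellfounded proofs. CSL 2023.
7. G. Curzi, A. Das. On the computational expressivity of (circular) proofs with fixed points. *LMCS* 21(4), 2025.
8. A. Doumane. *On the infinitary proof theory of logics with fixed points.* PhD thesis, Université Paris Diderot, 2017.
9. T. Ehrhard, F. Jafarrahmani. Categorical models of linear logic with fixed points of formulas. LICS 2021.
10. T. Ehrhard, F. Jafarrahmani, A. Saurin. On the denotation of circular and non-wellfounded proofs in linear logic with fixed points. LICS 2025.
11. J. Fortier, L. Santocanale. Cuts for circular proofs: semantics and cut-elimination. CSL 2013.
12. L. Grotenhuis, D. Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054, 2026.
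13. D. Kozen. Results on the propositional μ-calculus. *Theoret. Comput. Sci.* 27, 1983.
14. R. Nollet, A. Saurin, C. Tasson. Local validity for circular proofs in linear logic with fixed points. CSL 2018.
15. D. Osorio-Valencia, A. Saurin. Proof-relevant interpolation for circular proofs in linear logic. arXiv:2611.24722, 2026.
16. L. Santocanale. A calculus of circular proofs and its categorical semantics. FoSSaCS 2002.
17. A. Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. FoSSaCS 2017.
18. C. Sprenger, M. Dam. On the structure of inductive reasoning: circular and tree-shaped proofs in the μ-calculus. FoSSaCS 2003.
19. W. Thomas. Languages, automata, and logic. In *Handbook of Formal Languages*, vol. 3, Springer, 1997.
20. I. Walukiewicz. Completeness of Kozen's axiomatisation of the propositional μ-calculus. *Inform. and Comput.* 157, 2000.
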